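\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\lint}[1]{\left[#1\right[}
\newcommand{\rint}[1]{\left]#1\right]}
\newcommand{\opint}[1]{\left]#1\right[}

\title{\bf Uninorms with continuous underlying t-norm and t-conorm:
a short proof of the extended ordinal sum decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Mesiarov\'a-Zem\'ankov\'a's theorem that a uninorm
with continuous underlying functions is an extended ordinal sum of
representable uninorms, internal uninorms and continuous Archimedean t-norms
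and t-conorms. The summands are read off from one chain of intervals, which
comes from the sets $\{y\mid U(x,y)=x\}$. Points of discontinuity play no
role, and beyond elementary analysis only H\"older's theorem on ordered
groups is used. The original statement also asks for a countable index set.
We show that this can be achieved exactly when the set of idempotent points
has a countable boundary.

{\bf Keywords:} uninorm, representable uninorm, ordinal sum, ordered group,
t-norm
\end{abstract}

\section{Introduction}

Continuous t-norms and t-conorms are built from Archimedean ones by ordinal
sums \cite{KMP00,MS57}. A uninorm \cite{FYR97,YR96} joins a t-norm and a
t-conorm in one operation, and one expects a similar decomposition when both
are continuous. After several partial results
(see \cite{D07,D10,FB12,LLF14}), such a decomposition was found by
Mesiarov\'a-Zem\'ankov\'a \cite[Theorem 4]{MZ15}. A version in terms of
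Clifford's ordinal sum appeared in \cite{MZ17}. For later work see
\cite{SQZ21,SZM22} and the survey \cite{survey}.

The proof in \cite{MZ15} starts from the main theorem of \cite{mulfun}, which
places the discontinuities of the uninorm on the graph of a multi-function.
This graph is cut into segments, and the summands are identified with the
help of a closure theorem from \cite{D10} and the classification of uninorms
with Archimedean underlying functions from \cite{repord}. Nine families of
summands are then compared with the given uninorm case by case.

Our aim is a proof which needs none of these results. Say that $x$ absorbs
$y$ if $U(x,y)=x$. One application of the intermediate value theorem shows
that two points on opposite sides of the neutral element, neither of which
absorbs the other, lie in a subgroup. Consequently the sets of points
absorbed by the various $x$ are nested intervals, and the summands are the
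steps of the resulting chain.

Several ingredients are known. Ordering a semigroup by means of its own
operation goes back to Clifford \cite{cli}, and pre-orders induced by
uninorms were studied by Hlin\v en\'a and Kalina \cite{HK21}. In
Lemma~\ref{basic} below, parts (i) and (ii) are standard, part (iii) extends
\cite[Lemma 7]{MZ15}, and part (iv) with its proof is from
\cite[Lemma 2]{mulfun}. That a single value can force representability is the
theme of \cite{FB12}, group summands occur in \cite{D07}, and the passage of
invertibility to divisors of powers is used in \cite{mulfun} when $U(x,y)$ is
the neutral element. Our contribution is the direct proof of
Lemma~\ref{group} and the use of the chain in Proposition~\ref{chain}. We
know of no shorter proof, but our detailed comparison is with \cite{MZ15};
the full texts of \cite{MZ17,SQZ21,SZM22,survey} were not available to us.

We now fix the terminology. A \emph{uninorm} is a commutative, associative,
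non-decreasing function $U\colon[0,1]^2\to[0,1]$ with a neutral element $e$.
It is a \emph{t-norm} if $e=1$, a \emph{t-conorm} if $e=0$, and \emph{proper}
otherwise. Always $U(0,1)\in\{0,1\}$. The restrictions of $U$ to $[0,e]^2$
and $[e,1]^2$ are, after rescaling, its \emph{underlying} t-norm and
t-conorm. We write $U\in\mathcal U$ if both restrictions are continuous.

A continuous t-norm or t-conorm is \emph{Archimedean} if $0$ and $1$ are its
only idempotent points. It is \emph{c-strict} if it maps $\opint{0,1}^2$ into
$\opint{0,1}$. An Archimedean one which is not c-strict is \emph{nilpotent}.
A uninorm is \emph{internal} if $U(x,y)\in\{x,y\}$ for all $x,y$. It is
\emph{representable} if $\varphi(U(x,y))=\varphi(x)+\varphi(y)$ for an
increasing bijection $\varphi\colon[0,1]\to[-\infty,\infty]$, where
$-\infty+\infty$ is fixed to be either $-\infty$ or $\infty$. We will use the
following form of H\"older's theorem (see \cite[Chapter IV]{Fuchs}).

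\begin{theorem}\label{holder}
A totally ordered commutative group which is order isomorphic to a non-empty
open real interval admits an increasing group isomorphism onto
$(\mathbb R,+)$.
\end{theorem}

Finally, a commutative semigroup is the \emph{ordinal sum in the sense of
Clifford} \cite{cli} of subsemigroups $Y_\alpha$, indexed by a chain, if they
cover it and the following holds for $\alpha<\beta$. The product of
$x\in Y_\alpha$ and $y\in Y_\beta$ is $x$. Moreover, $Y_\alpha$ and $Y_\beta$
are disjoint or share one point, which is neutral in $Y_\alpha$, is the
annihilator of $Y_\beta$, and is the only point of every $Y_\gamma$ with
$\alpha<\gamma<\beta$.

\section{Notes on the extended ordinal sum}\label{notes}

A summand $\langle a_k,b_k,c_k,d_k,U_k\rangle$ of an ordinal sum of uninorms
acts on $[a_k,d_k]\setminus[b_k,c_k]$. It is convenient to use the interval
$[a_k,d_k]$ itself as the index.

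\begin{definition}\label{nest}
A \emph{nest} is a family $K$ of closed intervals $k=[a_k,d_k]$, totally
ordered by inclusion, with least member $\{e\}$ and greatest member $[0,1]$,
whose set of lengths is closed. We write $j<k$ for $j\subsetneq k$. The nest
is \emph{full} between $j$ and $k$ if it has a member of every length between
the lengths of $j$ and $k$.
\end{definition}

The end points of a member are $1$-Lipschitz functions of its length. Hence
$K$ contains the intersection, and the closure of the union, of each
non-empty subfamily. Let $[b_k,c_k]\in K$ be the closure of
$\bigcup_{j<k}j$, with $b_k=c_k=e$ for $k=\{e\}$. Every point lies in a least
member, so the \emph{layers} $X_k=k\setminus\bigcup_{j<k}j$ are disjoint and
cover $[0,1]$. To each $k$ attach a uninorm $U_k$, a point $v_k\in[b_k,c_k]$
and a map $f_k$ as follows.
\begin{itemize}
\item If $k$ has an immediate predecessor, this is $[b_k,c_k]$, and
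$X_k=\lint{a_k,b_k}\cup\rint{c_k,d_k}$. Here $U_k$ is a t-norm if $c_k=d_k$,
a t-conorm if $a_k=b_k$, and proper otherwise. The map $f_k$ is the
increasing bijection of $[0,1]$ onto $X_k\cup\{v_k\}$ which sends the neutral
element of $U_k$ to $v_k$ and is linear on either side of it.
\item Otherwise $a_k=b_k$, $c_k=d_k$ and $X_k\subseteq\{a_k,d_k\}$, and the
summand is called \emph{empty}. Here $U_k$ is proper, and $f_k$ is defined
only by $f_k(0)=a_k$, $f_k(1)=d_k$.
\end{itemize}
These data define an operation $W$ on $[0,1]$ by
\begin{align}
W(f_k(s),f_k(t))&=f_k(U_k(s,t))
 &&\text{if } f_k(s),f_k(t)\in X_k,\label{copy}\\
W(x,y)=W(y,x)&=y
 &&\text{if } x\in X_j,\ y\in X_k,\ j<k.\label{outer}
\end{align}
The extended ordinal sum may differ from $W$ on certain lines, where the
change from minimum to maximum is displaced.

\begin{definition}\label{ext}
Given a uninorm $V$ with neutral element $e$, take $v_k=V(b_k,c_k)$ and put
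$$G=\{b_k\mid a_k=b_k=v_k\neq e\},\qquad H=\{c_k\mid c_k=d_k=v_k\neq e\}.$$
Then $V$ is an \emph{extended ordinal sum}
$(\langle a_k,b_k,c_k,d_k,U_k\rangle\mid k\in K)^e$ if the following hold.
\begin{enumerate}
\item $V(x,y)=W(x,y)$ whenever $x,y\notin G\cup H$.
\item For each $p\in G$ there is a $k$ with $a_k=b_k=p$ such that
$V(p,\cdot)$ is the minimum on one of $[0,c_k]$, $[0,d_k]$, $\lint{0,d_k}$
and the maximum elsewhere. The third interval is allowed only if the
underlying t-conorm of $U_k$ is c-strict.
\item For each $p\in H$ there is a $k$ with $c_k=d_k=p$ such that
$V(p,\cdot)$ is the maximum on one of $[b_k,1]$, $[a_k,1]$, $\rint{a_k,1}$
and the minimum elsewhere. The third interval is allowed only if the
underlying t-norm of $U_k$ is c-strict.
\end{enumerate}
\end{definition}

\begin{remark}
This restates the construction of \cite[Propositions 6 and 11]{MZ15}. The
intervals $\opint{a_k,b_k}$ are disjoint, the intervals $[a_k,b_k]$ cover
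$[0,e]$, and likewise on $[e,1]$. On the layers of empty summands,
\eqref{copy} and \eqref{outer} are the rules given there for the sets $B$ and
$C$ of accumulation points. The intervals in (ii), and the complements of
those in (iii), are values permitted there for the functions $g$ and $h$.
Where the wording of \cite{MZ15} needs interpretation, we follow its examples
and its proof of Theorem 4: anti-comonotone systems are nested ones,
accumulation points are carried by empty summands, and $v_k$, $G$, $H$ are
computed from the uninorm being decomposed.
\end{remark}

We have made one change: in \cite{MZ15} the set $K$, including the empty
summands, must be countable. With this requirement the decomposition theorem
is false.

\begin{example}\label{cantor}
Suppose that all summands are internal, representable or continuous
Archimedean. Then each $\opint{a_k,b_k}$ and each $\opint{c_k,d_k}$ either
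consists of idempotent points or contains none. Thus every boundary point of
the set of idempotent points is among the points $a_k,b_k,c_k,d_k$. If $K$ is
countable, so is this boundary.

Now let $e=\frac12$. Take as the underlying t-norm the ordinal sum of product
t-norms on the complementary intervals of the Cantor set, put $U=\max$ on
$[e,1]^2$, and $U=\min$ outside $[0,e]^2\cup[e,1]^2$. Then $U\in\mathcal U$,
and the boundary in question is uncountable. The step of \cite{MZ15} which
fails for this $U$ is the assertion, in the proof of Theorem 4, that the set
$B^*$ is countable.
\end{example}

We will see that this is the only obstruction to countability.

\section{Uninorms with continuous underlying functions}

Fix $U\in\mathcal U$ with neutral element $e$, and write $xy$ for $U(x,y)$.
Powers refer to this product. We say that $x$ \emph{absorbs} $y$ if $xy=x$,
and put
$$S(x)=\{y\in[0,1]\mid xy=x\}.$$
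The set $E$ of idempotent points contains $0,e,1$, and it is closed because
$x\mapsto xx$ is continuous. The components of $[0,1]\setminus E$ will be
called \emph{gaps}. The reflection $x\mapsto1-x$ preserves $\mathcal U$ and
exchanges the two sides of the neutral element; we refer to it as duality.

If $x\le z\le e$ then $zx\le x\le ze$. Hence the intermediate value theorem
and duality give:
\begin{equation}\label{div}
\text{if $z$ is between $x$ and $e$, then $x=zt$ for some $t$ between $x$
and $e$.}
\end{equation}

\begin{lemma}\label{basic}
\begin{enumerate}
\item A point $x$ absorbs every idempotent point between $x$ and $e$.
\item The powers of a point of a gap converge to the end of the gap farther
from $e$.
\item $S(x)$ is an interval containing $e$ and closed under products. It
contains $S(y)$ for every $y\in S(x)$, and it contains every gap that it
meets. In particular, a point of a gap absorbs no point of that gap.
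\item If $p\in E$ then $py\in\{p,y\}$ for all $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For such an idempotent $p$ we have $x=pt$ by \eqref{div}, so
$px=ppt=x$.

(ii) Let $x$ lie in a gap $\opint{a,b}\subseteq[0,e]$. Its powers decrease to
some $l\in[a,x]$, and $ll=\lim x^{2n}=l$ by continuity. Thus $l=a$.

(iii) The set $S(x)$ is an interval by monotonicity. If $xy=x$ then
$x(yz)=xz$, which gives both closure under products and
$S(y)\subseteq S(x)$. If $S(x)$ contains a point of a gap, it contains all
its powers and $e$, hence the whole gap by (ii). The last claim follows since
$x\notin S(x)$ for $x\notin E$.

(iv) Let $p\le e$. If $y\le p$, use (i). Otherwise $z=py\ge p$, and $pz=z$.
If $z\le e$ then $p$ absorbs $z$ by (iii), so $z=p$. If $z>e$ then
$e<z\le y$, so $y=zt$ by \eqref{div} and $py=pzt=zt=y$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{group}
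Let $x<y$ not lie in a common gap, and let $xy\notin\{x,y\}$. Then $x$ lies
in a gap $I=\opint{a,b}\subseteq[0,e]$ and $y$ in a gap
$J=\opint{c,d}\subseteq[e,1]$. With $v=bc$, the set $R=I\cup\{v\}\cup J$ is
an ordered group with identity $v$, isomorphic to $(\mathbb R,+)$. A point
which absorbs $x$ or $y$ absorbs all of $R$.
\end{lemma}

\begin{proof}
The numerals refer to Lemma~\ref{basic}. By (iv), both points lie in gaps. If
they were on the same side of $e$, the farther one would absorb an idempotent
point separating them, and therefore also the nearer one. Thus
$b\le e\le c$.

\emph{The identity.} As $x$ absorbs $b$ but not $y$, the point $b$ does not
absorb $y$. So $y$ absorbs $b$ by (iv). Dually, $x$ absorbs $c$. Hence both
$x$ and $y$ absorb the idempotent $v=bc\in\{b,c\}$. Then $S(v)$ contains
neither $x$ nor $y$, so it misses $I\cup J$, and (iv) gives $vs=s$ for
$s\in I\cup J$. On the other hand, $S(v)$ contains $b$ and $c$, hence
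$[b,c]$. Therefore
\begin{equation}\label{R}
R=\{s\in\opint{a,d}\mid vs=s\}.
\end{equation}
In particular $st\in R$ for $s\in I$, $t\in J$, because $s\le st\le t$.

\emph{One inverse.} By duality assume that $z=xy\le v$. We claim that $ty=v$
for some $t\in I$. If $z=v$, take $t=x$. Otherwise $z\in I$ and $x<z$, and
\eqref{div} gives $x=zt$ with $x\le t\le e$. Since $z$ absorbs $[b,e]$, we
have $t\in I$. Now $x=x(ty)$, so $ty\in R\cap S(x)$. But $S(x)$ contains
neither $x$ nor $y$, so it misses $I\cup J$. Thus $ty=v$.

\emph{All inverses.} Let $R^*$ consist of all $s\in[0,1]$ such that $vs=s$
and $ss'=v$ for some $s'$. This is a group with identity $v$, the inverse of
$s$ being $vs'$, and it contains $t$ and $y$. By (ii) and \eqref{div}, every
point of $I$ divides a power of $t$ and every point of $J$ divides a power of
$y$. Hence $R\subseteq R^*$. A point $s\le a$ absorbs $t$, and a point
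$s\ge d$ absorbs $y$; by cancellation neither lies in $R^*$. So $R^*=R$ by
\eqref{R}. As $R$ is order isomorphic to an open interval,
Theorem~\ref{holder} applies.

Finally, let $u$ absorb $s\in\{x,y\}$. Then $u$ absorbs $v$, and
$us^{-1}=uss^{-1}=uv=u$. Since $s$ and $s^{-1}$ lie on opposite sides of $v$,
the set $S(u)$ meets both $I$ and $J$, and so contains $R$.
\end{proof}

\begin{definition}
A set $A\subseteq[0,1]$ containing $e$ is a \emph{core} if every point
outside $A$ absorbs every point of $A$. The family of closures of cores is
denoted by $\Gamma$.
\end{definition}

\begin{proposition}\label{chain}
Every $S(x)$ is a core. The cores form a chain of intervals with idempotent
end points, and $\Gamma$ is a nest.
\end{proposition}

\begin{proof}
Let $y\in S(x)$ and $z\notin S(x)$. By Lemma~\ref{basic}(iii), $yz\neq y$ and
the points $y,z$ are not in a common gap. If also $yz\neq z$, the last claim
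of Lemma~\ref{group} would give $z\in S(x)$. So $z$ absorbs $y$, and $S(x)$
is a core.

Let $A$ be a core and $y\in A$. A point strictly between $y$ and $e$ does not
absorb $y$, by monotonicity, and neither does a point in the same gap as $y$.
All these points therefore belong to $A$. Thus $A$ is an interval with no end
point in a gap. If $A,A'$ are cores, $x\in A\setminus A'$ and
$y\in A'\setminus A$, then $x=xy=y$, which is absurd. So the cores form a
chain. The sets $\{e\}$ and $[0,1]$ are cores, and so are the union and the
intersection of any non-empty family of cores. Hence the set of their lengths
is closed under suprema and infima, and is therefore closed.
\end{proof}

Write $\sigma(x)\in\Gamma$ for the closure of $S(x)$. An idempotent $p\le e$
is the left end point of $\sigma(p)$, since $pp=p$ and $py\le y<p$ for $y<p$.
Dually, an idempotent $p\ge e$ is the right end point of $\sigma(p)$.

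We can now identify the summands. The word ``copy'' refers to formula
\eqref{copy}.

\begin{proposition}\label{summands}
Let $[b,c]<[a,d]$ be members of $\Gamma$, and put
$X=\lint{a,b}\cup\rint{c,d}$ and $v=bc$.
\begin{enumerate}
\item If they are consecutive, then each of $\opint{a,b}$, $\opint{c,d}$ is
empty or a gap. On $X^2$ the uninorm $U$ is a copy of a continuous
Archimedean t-norm if $c=d$, of a continuous Archimedean t-conorm if $a=b$,
and of a representable uninorm otherwise.
\item If $\Gamma$ is full between them, then on $X^2$ the uninorm $U$ is a
copy of an internal uninorm.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Every $\sigma(x)$ is contained in $[b,c]$ or contains $[a,d]$. An
idempotent $p\in\opint{a,b}\cup\opint{c,d}$ would violate this, being an end
point of $\sigma(p)$. This proves the first claim.

If $c=d$, then $U$ is a continuous operation on $[a,b]$ with neutral element
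$b$ and no idempotent point inside. It is thus a rescaled continuous
Archimedean t-norm, and it maps $X^2$ into $X$. The case $a=b$ is dual.

Otherwise take $x\in\opint{a,b}$ and $y\in\opint{c,d}$. As $x\notin S(x)$, we
have $a\notin\sigma(x)$, so $\sigma(x)\subseteq[b,c]$ and $xy\neq x$. Dually,
$xy\neq y$. Lemma~\ref{group} gives an increasing isomorphism $\varphi$ of
$R=\opint{a,b}\cup\{v\}\cup\opint{c,d}$ onto $(\mathbb R,+)$. Since $a$
absorbs $x$ and $d$ absorbs $y$, both absorb $R$. Also $ad\in\{a,d\}$. With
$\varphi(a)=-\infty$ and $\varphi(d)=\infty$ we see that $U$ is a copy of a
representable uninorm on $X\cup\{v\}$.

(ii) End points depend continuously on the length. So every point of $X$ is
an end point of a member of $\Gamma$, and hence idempotent. By
Lemma~\ref{basic}(iv), $U$ is internal on $X\cup\{e\}$. Transporting it to
$[0,1]$ by the piecewise linear increasing bijection gives an internal
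uninorm. As $U$ maps $X^2$ into $X$, replacing $e$ by $v$ does not affect
\eqref{copy}.
\end{proof}

We arrive at \cite[Theorem 4]{MZ15}, with the countability assertion in its
sharp form.

\begin{theorem}\label{main}
Every $U\in\mathcal U$ is an extended ordinal sum
$$(\langle a_k,b_k,c_k,d_k,U_k\rangle\mid k\in K)^e$$
in which each $U_k$ is an internal uninorm (possibly the minimum or the
maximum), a representable uninorm, or a continuous Archimedean t-norm or
t-conorm. Only countably many summands are non-empty. The whole set $K$ can
be chosen countable if and only if the boundary $\partial E$ of the set of
idempotent points is countable.
\end{theorem}

For the decomposition one may simply take $K=\Gamma$. The verification of
Definition~\ref{ext}, and the choice of a countable $K$, are carried out in
the Appendix.

The cores also give the decomposition in Clifford's form
(compare \cite{MZ17}), which does not depend on the conventions of
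Section~\ref{notes}.

\begin{corollary}
Every $U\in\mathcal U$ is an ordinal sum, in the sense of Clifford, of
one-point semigroups and countably many semigroups of the following kinds: a
group $R$ as in Lemma~\ref{group}; a gap carrying a c-strict Archimedean
t-norm or t-conorm; a gap carrying a nilpotent one, together with its end
farther from $e$.
\end{corollary}

\begin{proof}
Call two points equivalent if they lie in the same cores. For classes $P,Q$
put $P<Q$ if some core contains $Q$ and misses $P$. This is a total order,
and if $P<Q$ then every point of $P$ absorbs every point of $Q$. Conversely,
if $x$ absorbs $y\neq x$, then $S(x)\setminus\{x\}$ is a core separating
them. So distinct $x,y$ are equivalent exactly when $xy\notin\{x,y\}$. By
Lemmas~\ref{basic} and~\ref{group}, a class is an idempotent point, a gap, or
a set $R\setminus\{v\}$.

Take the semigroups generated by the classes. This adds only the identity $v$
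to $R\setminus\{v\}$ and the annihilator to a nilpotent gap. The added point
is a product of two points of the class, so it absorbs all later classes and
is absorbed by all earlier ones. Its own class is therefore the immediate
successor in the first case and the immediate predecessor in the second.
These overlaps are the ones that Clifford's construction permits.
\end{proof}

\section{Conclusions}

The decomposition of a uninorm with continuous underlying functions rests on
one property: if $x$ absorbs $y$ but not $z$, then $z$ absorbs $y$. This
property yields a canonical nest of intervals. Its jumps are the Archimedean
and representable summands, and the uninorm is internal wherever the nest
grows continuously. Neither the set of discontinuity points nor a prior
classification of the Archimedean case is needed. The argument also shows
exactly when countably many summands suffice.

\section{Appendix}

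\begin{proof}[Proof of Theorem~\ref{main}]
Let $K\subseteq\Gamma$ be any nest with the following two properties, both of
which are trivial for $K=\Gamma$.
\begin{itemize}
\item[(a)] If two members are consecutive in $K$, then they are consecutive
in $\Gamma$ or $\Gamma$ is full between them.
\item[(b)] If $p$ is an end point of $k\in K$ and $\sigma(p)>k$, then
$\sigma(p)\in K$.
\end{itemize}

\emph{The decomposition.} By (a), Proposition~\ref{summands} supplies $U_k$
for the non-empty summands. There are countably many of these, since their
layers are disjoint and have interior points. For an empty summand take a
proper internal uninorm $U_k$, with $U_k(0,1)=0$ if $a_kd_k=a_k$ and
$U_k(0,1)=1$ otherwise. Then $U=W$ on every $X_k^2$. We check the conditions
of Definition~\ref{ext} for $V=U$.

(i) Suppose that $U$ violates \eqref{outer}, so $xy\neq y$ for some
$x\in X_j$, $y\in X_k$ with $j<k$. The interval $j$ is the closure of a core
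which misses $y$, so $x$ is not in this core. Hence $x\neq e$ is an end point
of $j$; by duality let $x=a_j<e$. Being idempotent, $x$ absorbs $y$. Thus
$m=\sigma(x)>j$, and $m\in K$ by (b). Let $i$ be a member of $K$ strictly
between $j$ and $m$, or $i=m$ if there is none. Then $a_i=b_i=x$ and
$c_i<d_m$. So $x$ absorbs $c_i$, that is, $v_i=x$ and $x\in G$.

(ii) Let $p\in G$, say $a_j=b_j=p$ and $pc_j=p$. By Lemma~\ref{basic},
$U(p,\cdot)$ is the minimum on $g(p)=[0,p]\cup S(p)$ and the maximum
elsewhere. If $\sigma(p)=[p,c_j]$ then $g(p)=[0,c_j]$. Otherwise (b), applied
to $[p,c_j]\in K$, shows that $k=\sigma(p)$ is in $K$. Then $a_k=b_k=p$, and
$g(p)$ is $[0,d_k]$ or $\lint{0,d_k}$. If the underlying t-conorm of $U_k$ is
not c-strict, then $U_k$ is a nilpotent t-conorm. In that case $d_k$ is a
product of two points of $\opint{c_k,d_k}\subseteq S(p)$, and so
$g(p)=[0,d_k]$. Condition (iii) is dual.

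\emph{Countability.} Necessity was shown in Example~\ref{cantor}. Assume that
$\partial E$ is countable. Call a pair $s<t$ in $\Gamma$ \emph{plain} if
$\Gamma$ is full between $s$ and $t$ and neither $\sigma(a_s)$ nor
$\sigma(d_s)$ lies strictly between them. Delete from $\Gamma$ every member
lying strictly between the two members of some plain pair. This removes an
open set of lengths, so what remains is a nest $K$.

No boundary point of the set of lengths of $\Gamma$ has been removed. Hence
the open interval between two consecutive lengths of $K$ is contained in that
set or disjoint from it, which is (a). For (b), let $p$ be an end point of
$k\in K$ with $k<\sigma(p)$, and suppose that $s<\sigma(p)<t$ for a plain
pair. Since $k$ was not deleted, $k\le s<\sigma(p)$. The common end point $p$
of $k$ and $\sigma(p)$ is then an end point of $s$, contrary to plainness.

Only countably many members of $K$ have an immediate successor in $K$. Let
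$k\neq[0,1]$ have none, so that it is a limit of larger members of $K$. Then
$\Gamma$ is not full between $k$ and any $t>k$, since otherwise $k<t$ would
be plain for $t$ close enough to $k$. So there is a sequence of pairs of
consecutive members of $\Gamma$, all larger than $k$, which decreases to $k$.
By Proposition~\ref{summands}(i), the difference of each pair contains a gap.
Infinitely many of these gaps lie on the same side of $e$, say on the left.
They converge to $a_k$, so $a_k\in\partial E$. Every member of $\Gamma$
larger than $k$ contains one of them, so $k$ is the greatest member of
$\Gamma$ with left end point $a_k$. Thus $k$ is determined by a point of
$\partial E$ and a choice of side, and $K$ is countable.
\end{proof}

\end{document}
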